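\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}

\title{The conditioned reconstructed process by pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a constant rate birth-death process with $n$ species alive today. Gernhard (2008) showed that, given the time of origin or of the most recent common ancestor, the remaining speciation times of the reconstructed tree are i.i.d.\ with an explicit density. We give a short proof from the definition of the process. We keep the extinct lineages and cut the tree at the vertex that separates the last two extant species. The density of the tree factorizes under this cut, which gives independence. The mean population size then determines the common distribution. No contour process, time-inhomogeneous birth process or formula for the transition probabilities is needed. The distribution and the expectation of the $k$-th speciation time follow.
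\end{abstract}

\section{Introduction}

A phylogeny inferred from living species shows only those lineages that have descendants today. To compare it with a model of speciation and extinction, one needs the distribution of the model's tree after the extinct lineages have been erased. The usual model is the birth-death process, in which lineages independently split at rate $\lambda>0$ and die at rate $\mu\ge0$. We measure time backwards from the present and start with one lineage at time $t_{or}$.

The main theorem of \citet[Theorem 2.5]{Gernhard2008} says that, given $t_{or}$ and the number $n$ of extant species, the $n-1$ visible speciation times are i.i.d., and it gives their density. It also covers conditioning on the time of the most recent common ancestor ($mrca$). Her formulas for individual speciation events rest on this theorem.

Earlier proofs take one of two routes. The first computes the likelihood of the visible tree \citep{Thompson1975,Nee1994,Yang1997}. In \citet{Nee1994}, the lineages with extant descendants are identified as a time-inhomogeneous pure birth process, whose rate comes from the transition probabilities of \citet{Kendall1948}. Alternatively, one solves differential equations for the extinction probability and for the likelihood along an edge \citep{Stadler2010}. Gernhard quotes the joint density of the ordered times from \citet{Yang1997}, and adds arguments to remove the ordering and to pass from the $mrca$ to the origin. \citet{Ignatieva2020} simplify many of the subsequent calculations by reversing and rescaling the process of Nee et al.

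The second route encodes the tree by a contour path, proves that this path is Markov, and splits it into independent excursions, whose depth distribution is then computed. It was taken by \citet{Popovic2004} and \citet{AlPo2005} for $\lambda=\mu$, and by \citet{Lambert2010} and \citet{LaSt2013} for much more general models. Once independence is known, the common distribution can also be read off from Kendall's formula \citep[Lemma 1]{BuGr2026}.

Here independence comes from one bijection, which removes the last extant species from the tree (Section \ref{SecPoint}). The only facts we quote about the process are that it has almost surely finitely many events in finite time, and that one lineage has on average $e^{(\lambda-\mu)t}$ descendants after time $t$ \citep[Chapter XVII]{Feller1968}. The proof of the main theorem is complete in Section \ref{SecPoint}. In Sections \ref{SecOrigin}--\ref{SecExp} we recover Gernhard's results on the time of origin and on the $k$-th speciation event. Section \ref{SecProp} shows that the bijection also works for time- and age-dependent rates.

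Several ideas are borrowed. Viewing the visible tree as $n$ branches, each leaving one descendant, goes back to the likelihood of \citet{Nee1994}. Adding these branches from left to right is the point process construction of \citet{AlPo2005}. The latter authors also compare densities of whole histories, in order to reverse the population size in time. Removing and regrafting a leaf is a classical way to count binary trees \citep{Remy1985}. What is new, to our knowledge, is to prove the theorem by a cut of this kind made \emph{before} the extinct lineages are erased, where the factorization needs no calculation.

We now fix the terminology. The \emph{complete tree} consists of all lineages, extinct or not, including the edge that starts at the origin. Its \emph{events} are its births and deaths. At each birth, a fair coin decides which daughter is drawn on the left. Number the extant leaves $1,\dots,n$ from left to right. The \emph{speciation time} $s_i$ is the time of the $mrca$ of the leaves $i$ and $i+1$. The \emph{oriented reconstructed tree} is the subtree spanned by the origin and the extant leaves, with vertices of degree two suppressed. Its interior vertices have the times $s_1,\dots,s_{n-1}$, and the $mrca$ of all extant species has the time $t_1=\max_i s_i$.

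\begin{rem}\label{RemCode}
The sequence $(s_1,\dots,s_{n-1})$ is the point process of \citet{Gernhard2008}. Together with $t_{or}$, it determines the oriented reconstructed tree: the largest entry is the first split, and the entries on its two sides describe the two daughter trees. In the same way, the relative order of the entries corresponds bijectively to the \emph{ranked} oriented tree, which retains only the order of the splits. The usual labeled reconstructed tree is obtained by labeling the leaves uniformly at random and forgetting the orientation. This changes no times.
\end{rem}

\section{The point process}\label{SecPoint}

Let $\cT_n(t)$ be the set of complete trees of age $t$ with $n$ extant leaves. Such a tree is specified by its shape (a finite oriented binary tree with leaves marked extant or extinct) and the times of its events. We write $dT$ for summation over shapes and Lebesgue integration over event times. We discard the null sets on which two times coincide.

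An edge ends after length $x$ in a birth with density $\lambda e^{-(\lambda+\mu)x}$, and in a death with density $\mu e^{-(\lambda+\mu)x}$. An edge starting at time $x$ reaches the present with probability $e^{-(\lambda+\mu)x}$. Multiplying over the edges, a complete tree $T$ with $b$ births, $d$ deaths and total edge length $\ell$ has density
\begin{equation}\label{EqWeight}
w(T)=\lambda^{b}\mu^{d}e^{-(\lambda+\mu)\ell},
\end{equation}
where $0^0=1$. The probability of $n$ extant species is $p_n(t)=\int_{\cT_n(t)}w(T)\,dT$. Put
\[
h(s)=\lambda p_1(s),\qquad H(t)=\int_0^t h(s)\,ds .
\]

\begin{lem}\label{LemCut}
For $n\ge2$, the trees $T\in\cT_n(t)$ correspond bijectively to the triples $(A,s,B)$ with $A\in\cT_{n-1}(t)$, $0<s<t$ and $B\in\cT_1(s)$. The speciation times of $T$ are those of $A$ followed by $s$, and
\begin{equation}\label{EqCut}
w(T)\,dT=w(A)\,dA\cdot\lambda\,ds\cdot w(B)\,dB .
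\end{equation}
\end{lem}

\begin{proof}
Let $v$ be the $mrca$ of the extant leaves $n-1$ and $n$, and let $s=s_{n-1}$ be its time. Let $B$ be the right daughter tree of $v$; its only extant leaf is $n$. Remove $B$ and suppress $v$ to obtain $A$ (Figure \ref{FigCut}). This does not change $s_1,\dots,s_{n-2}$.

Conversely, take any triple $(A,s,B)$. The path in $A$ from the origin to the last extant leaf has exactly one point at time $s$. Attach $B$ there, on the right. The extant leaf of $B$ becomes leaf $n$, and the new vertex is the $mrca$ of the leaves $n-1$ and $n$. So the two operations are inverse to each other.

The events of $T$ are those of $A$, those of $B$, and one birth at time $s$. For each shape of $T$, the bijection therefore only regroups the coordinates, so $dT=dA\,ds\,dB$. The lengths of $A$ and $B$ add up to the length of $T$, so (\ref{EqWeight}) gives $w(T)=w(A)\,\lambda\,w(B)$.
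\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[dotted] (-0.5,0) node[left]{$0$} -- (9,0);
\draw[dotted] (-0.5,1.6) node[left]{$s$} -- (9,1.6);
\draw[dotted] (-0.5,3) node[left]{$t$} -- (9,3);
% the tree T
\draw (0,3)--(0,0) node[below]{$1$};
\draw (0,2.5)--(0.8,2.5)--(0.8,0) node[below]{$2$};
\draw (0.8,2.1)--(2.7,2.1)--(2.7,1.1) node{$\times$};
\draw (0.8,0.8)--(1.2,0.8)--(1.2,0.3) node{$\times$};
\draw[very thick] (0.8,1.6)--(1.7,1.6)--(1.7,0.6) node{$\times$};
\draw[very thick] (1.7,1.2)--(2.2,1.2)--(2.2,0) node[below]{$3$};
\fill (0.8,1.6) circle (2pt);
\node at (0.58,1.8) {$v$};
\node at (1.3,3.3) {$T$};
% the tree A
\draw (4.6,3)--(4.6,0) node[below]{$1$};
\draw (4.6,2.5)--(5.4,2.5)--(5.4,0) node[below]{$2$};
\draw (5.4,2.1)--(6.4,2.1)--(6.4,1.1) node{$\times$};
\draw (5.4,0.8)--(5.8,0.8)--(5.8,0.3) node{$\times$};
\node at (5.5,3.3) {$A$};
% the tree B
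\draw[very thick] (8,1.6)--(8,0.6) node{$\times$};
\draw[very thick] (8,1.2)--(8.5,1.2)--(8.5,0);
\node at (8.2,3.3) {$B$};
\end{tikzpicture}
\caption{The cut for $n=3$. Crosses mark deaths. Only vertical segments count towards the length.}
\label{FigCut}
\end{figure}

Integrating (\ref{EqCut}) over $B$ leaves the factor $\lambda p_1(s)\,ds=h(s)\,ds$. Induction on $n$, starting from $p_1(t)$, gives
\begin{equation}\label{EqProduct}
\bP[\,n\text{ extant species},\ ds_1,\dots,ds_{n-1}\mid t_{or}=t\,]
=p_1(t)\prod_{i=1}^{n-1}h(s_i)\,ds_i
\end{equation}
on $(0,t)^{n-1}$. This product form is the independence we want. It also determines $H$.

\begin{thm}[{\citealp[Theorem 2.5]{Gernhard2008}}]\label{ThmMain}
Condition on $n\ge2$ extant species.
\begin{enumerate}
\item[(i)] Given $t_{or}=t$, the $n-1$ speciation times are i.i.d.
\item[(ii)] Given $t_1=t$, the other $n-2$ speciation times, read from left to right, are i.i.d.
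\end{enumerate}
In both cases the common law is supported on $[0,t]$, with density $f(s|t)=h(s)/H(t)$ and distribution function $F(s|t)=H(s)/H(t)$. If $\delta:=\lambda-\mu\neq0$, then for $0\le s\le t$,
\[
f(s|t)=\frac{\delta^2e^{-\delta s}}{(\lambda-\mu e^{-\delta s})^2}\,
\frac{\lambda-\mu e^{-\delta t}}{1-e^{-\delta t}},
\qquad
F(s|t)=\frac{1-e^{-\delta s}}{\lambda-\mu e^{-\delta s}}\,
\frac{\lambda-\mu e^{-\delta t}}{1-e^{-\delta t}} .
\]
\end{thm}

\begin{proof}
Integrating (\ref{EqProduct}) gives
\begin{equation}\label{EqGeom}
p_n(t)=p_1(t)H(t)^{n-1}\qquad(n\ge1),
\end{equation}
and dividing (\ref{EqProduct}) by (\ref{EqGeom}) proves (i).

For (ii), let $t_{or}>t$ and condition on $s_j=t$ being the largest speciation time. By (\ref{EqProduct}), the other times have a density proportional to $\prod_{i\ne j}h(s_i)$ on $(0,t)^{n-2}$. This law depends on neither $j$ nor $t_{or}$, which proves (ii).

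It remains to find $H$. Since $p_1(t)\ge e^{-(\lambda+\mu)t}>0$ and $\sum_n p_n(t)\le1$, Equation (\ref{EqGeom}) forces $H(t)<1$. The mean number of extant species is $e^{\delta t}$, so
\[
\lambda e^{\delta t}=\lambda\sum_{n\ge1}np_n(t)=\frac{h(t)}{(1-H(t))^2}.
\]
Integrating from $0$ to $t$ yields
\begin{equation}\label{EqW}
\frac1{1-H(t)}=1+\lambda\int_0^te^{\delta s}\,ds .
\end{equation}
For $\delta\ne0$, the last two equations give
\begin{equation}\label{EqH}
H(t)=\frac{\lambda(1-e^{-\delta t})}{\lambda-\mu e^{-\delta t}},
\qquad
h(t)=\frac{\lambda\delta^2e^{-\delta t}}{(\lambda-\mu e^{-\delta t})^2},
\end{equation}
and hence the stated formulas.
\end{proof}

\begin{rem}
Conditioning on the $mrca$ is sometimes defined by starting two independent lineages at time $t$ and requiring both to survive. If they leave $j$ and $n-j$ species, then (\ref{EqProduct}) gives the density $p_1(t)^2\prod_{i\ne j}h(s_i)$. So (ii) holds for this definition as well. Under both definitions, $j$ is uniform on $\{1,\dots,n-1\}$ and independent of the other times.
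\end{rem}

Gernhard's Theorem 2.3, which is an ingredient of her proof, now becomes a consequence.

\begin{cor}
Given $n$, each ranked oriented tree has probability $1/(n-1)!$, whatever the time of origin.
\end{cor}

\begin{proof}
All relative orders of i.i.d.\ continuous variables are equally likely. Apply Remark \ref{RemCode}.
\end{proof}

\subsection{The Yule model and the critical model}

For $\mu=0$, Equation (\ref{EqH}) reads $H(t)=1-e^{-\lambda t}$, so the speciation times are exponential variables conditioned to be below $t$. The case $\mu=\lambda$ needs no passage to the limit. Equation (\ref{EqW}) gives $H(t)=\lambda t/(1+\lambda t)$, and so
\[
f(s|t)=\frac{1+\lambda t}{t(1+\lambda s)^2},\qquad
F(s|t)=\frac{s(1+\lambda t)}{t(1+\lambda s)} .
\]

\section{The age of the tree}\label{SecOrigin}

In Sections \ref{SecOrigin}--\ref{SecExp} we assume $\mu\le\lambda$, as Gernhard does. Then (\ref{EqW}) shows that $H(t)\to1$ as $t\to\infty$, so $h$ is a probability density on $(0,\infty)$. If the age is unknown, we give it the improper uniform prior on $(0,\infty)$. This means that (\ref{EqProduct}) is multiplied by $dt$ and normalized, with $n$ fixed.

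The next statement combines Theorem 3.2, Corollary 3.3 and Remark 6.1 of \citet{Gernhard2008}. Proving it first avoids all later integration over the age; compare \citet{Ignatieva2020} and \citet{BuGr2026}.

\begin{thm}\label{ThmOrigin}
Under the uniform prior and given $n$, the times $t_{or},s_1,\dots,s_{n-1}$, once sorted, are distributed as the order statistics of $n$ independent variables with density $h$. In particular, $t_{or}$ has distribution function $H^n$ and density $nH^{n-1}h$.
\end{thm}

\begin{proof}
Write $s_0=t_{or}$. Since $p_1=h/\lambda$, the joint density is proportional to $\prod_{i=0}^{n-1}h(s_i)$ on the set where $s_0$ is the largest coordinate. This is the law of $n$ independent variables, conditioned on the first being the largest. By symmetry, that conditioning does not affect the order statistics.
\end{proof}

\section{The time of the $k$-th speciation event}\label{SecKth}

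Let $1\le k\le n-1$, and count the speciation events of the reconstructed tree from the oldest. Denote the time of the $k$-th event by $\cA_{n,t}^k$ if the age is $t$, and by $\cA_n^k$ under the uniform prior. Recall that the $j$-th largest of $m$ independent variables with distribution function $G$ and density $g$ has density $j\binom mjG^{m-j}(1-G)^{j-1}g$.

\subsection{Known age}

By Theorem \ref{ThmMain}, $\cA_{n,t}^k$ is the $k$-th largest of $n-1$ independent variables. Its density on $[0,t]$ is
\begin{equation}\label{EqKnown}
f_{\cA_{n,t}^k}(s)=k\binom{n-1}{k}F(s|t)^{n-k-1}(1-F(s|t))^{k-1}f(s|t).
\end{equation}

\subsection{Unknown age}

\begin{thm}[{\citealp[Theorem 4.1]{Gernhard2008}}]\label{ThmKth}
The density of $\cA_n^k$ is
\begin{equation}\label{EqUnknown}
f_{\cA_n^k}(s)=(k+1)\binom n{k+1}H(s)^{n-k-1}(1-H(s))^kh(s).
\end{equation}
For $\mu<\lambda$, this equals
\[
(k+1)\binom n{k+1}\lambda^{n-k}\delta^{k+2}e^{-(k+1)\delta s}
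\frac{(1-e^{-\delta s})^{n-k-1}}{(\lambda-\mu e^{-\delta s})^{n+1}} .
\]
\end{thm}

\begin{proof}
The origin is the largest of the $n$ variables in Theorem \ref{ThmOrigin}, so $\cA_n^k$ is the $(k+1)$-st largest. For the explicit form, insert (\ref{EqH}) and $1-H(s)=\delta e^{-\delta s}/(\lambda-\mu e^{-\delta s})$.
\end{proof}

\section{The expected times}\label{SecExp}

Put $\rho=\mu/\lambda$. Both expectations reduce to integrals of rational functions, which are evaluated in the appendix.

\subsection{Known age}

The following formula evaluates the expectation of \citet[Theorem 5.1]{Gernhard2008} with fewer sums. For $0\le x<1$, let
\[
R_m(x)=\int_0^x\frac{u^m}{1-u}\,du=-\ln(1-x)-\sum_{j=1}^m\frac{x^j}{j}.
\]

\begin{thm}\label{ThmExpKnown}
With $a=H(t)$,
\[
\bE[\cA_{n,t}^k]=t-k\binom{n-1}k\sum_{i=0}^{k-1}\binom{k-1}i
\frac{(-1)^i\,I_{n-k+i}}{(n-k+i)\,a^{n-k+i}},
\]
where
\[
I_m=\begin{cases}
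R_m(a)/\lambda, & \mu=0,\\[2pt]
\bigl(R_m(a)-\rho^{-m}R_m(\rho a)\bigr)/\delta, & 0<\mu<\lambda,\\[2pt]
\bigl(a^m/(1-a)-mR_{m-1}(a)\bigr)/\lambda, & \mu=\lambda.
\end{cases}
\]
\end{thm}

\subsection{Unknown age}

\begin{thm}[{\citealp[Theorem 5.2]{Gernhard2008}}]\label{ThmExpUnknown}
The expectation of $\cA_n^k$ is $\sum_{j=k+1}^n1/(\lambda j)$ for $\mu=0$, and $(n-k)/(\lambda k)$ for $\mu=\lambda$. For $0<\mu<\lambda$,
\begin{align*}
\bE[\cA_n^k]={}&\frac{k+1}{\lambda}\binom n{k+1}(-1)^k
\sum_{i=0}^{n-k-1}\binom{n-k-1}i\frac{(1/\rho-1)^{k+i}}{(k+i+1)\rho}\\
&\times\left[\ln\frac1{1-\rho}
-\sum_{j=1}^{k+i}\binom{k+i}j\frac{(-1)^j}j\bigl(1-(1-\rho)^{-j}\bigr)\right].
\end{align*}
\end{thm}

\section{Properties of the cut}\label{SecProp}

\subsection{The extinct lineages}

Iterating Lemma \ref{LemCut} splits a complete tree into $n$ pieces of ages $t,s_1,\dots,s_{n-1}$. By (\ref{EqCut}), given these ages, the pieces are independent birth-death trees, each conditioned to have exactly one extant species. So the lemma describes the extinct part of the conditioned tree as well.

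\subsection{Rates depending on time and age}

Suppose the birth rate is a bounded measurable function $\lambda(s)$ of time, and the death rate is a bounded measurable function of time and of the age of the species. Draw the mother on the left and the newborn on the right. The density $w(T)$ is now the product of the rates of all events, times $e^{-\Lambda}$, where $\Lambda$ is the integral of the sum of the two rates along all lineages.

The cut removes a newborn together with its descendants, so it changes no species' age at any time. Hence $w(T)=w(A)\lambda(s)w(B)$. Equation (\ref{EqProduct}) therefore holds with $h(s)=\lambda(s)p_1(s)$, where $p_1(s)$ now refers to a tree founded by a newborn at time $s$. This recovers the independence that \citet{LaSt2013} established for such rates.

\section{Conclusions}

The speciation times are independent because the place where the last species joins the tree is determined by its time alone, and joining it multiplies the density by a factor that does not involve the rest of the tree. The likelihood route first integrates out the extinct lineages, and must then track the extinction probability along every edge. That probability never appears in our proof. The contour route needs an auxiliary process, its Markov property and its excursions. Lemma \ref{LemCut} replaces these by a regrouping of finitely many coordinates. Kendall's formula for $p_n(t)$ with $n\ge1$, the joint density of the times, and the uniform law on ranked trees are all inputs to the original proof, and all three follow from the cut.

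\appendix
\section{Proofs for the expectations}

Let $W(t)$ be the right-hand side of (\ref{EqW}). Then $W'=\delta W+\mu$ and $H=1-1/W$, so
\begin{equation}\label{EqSubst}
h=\lambda(1-H)(1-\rho H).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmExpKnown}]
Expand $(1-F)^{k-1}$ in (\ref{EqKnown}) and integrate to get
\[
\bP[\cA_{n,t}^k\le s]=k\binom{n-1}k\sum_{i=0}^{k-1}\binom{k-1}i
\frac{(-1)^i}{n-k+i}\left(\frac{H(s)}a\right)^{n-k+i}.
\]
The expectation is $t$ minus the integral of this over $(0,t)$. It remains to evaluate $I_m:=\int_0^tH(s)^m\,ds$ for $m\ge1$. By (\ref{EqSubst}),
\[
I_m=\frac1\lambda\int_0^a\frac{u^m\,du}{(1-u)(1-\rho u)} .
\]
For $\rho=0$ this is $R_m(a)/\lambda$. For $\rho=1$, integrate by parts. For $0<\rho<1$, use
\[
\frac{1-\rho}{(1-u)(1-\rho u)}=\frac1{1-u}-\frac\rho{1-\rho u}
\]
and $\int_0^a\rho u^m(1-\rho u)^{-1}du=\rho^{-m}R_m(\rho a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExpUnknown}]
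We have $\cA_n^k>s$ exactly when at least $k+1$ of the $n$ variables in Theorem \ref{ThmOrigin} exceed $s$. Integrating this probability over $s$ and using (\ref{EqSubst}) gives
\[
\bE[\cA_n^k]=\frac1\lambda\sum_{j=k+1}^n\binom nj
\int_0^1\frac{u^{n-j}(1-u)^{j-1}}{1-\rho u}\,du .
\]
By the beta integral, the $j$-th summand is $1/j$ for $\rho=0$ and $n/(j-1)-n/j$ for $\rho=1$. This settles these two cases.

For $0<\rho<1$, put $y=1-H(s)$. Expanding $H^{n-k-1}=(1-y)^{n-k-1}$ in (\ref{EqUnknown}) and integrating gives
\[
\bP[\cA_n^k>s]=(k+1)\binom n{k+1}\sum_{i=0}^{n-k-1}\binom{n-k-1}i
\frac{(-1)^i\,y^{k+i+1}}{k+i+1}.
\]
We integrate this over $s>0$, term by term. With $m=k+i$, Equation (\ref{EqSubst}) and the substitution $z=1+\rho y/(1-\rho)$ give
\[
\int_0^\infty y^{m+1}\,ds
=\frac1\lambda\int_0^1\frac{y^m\,dy}{1-\rho+\rho y}
=\frac{(1/\rho-1)^m}{\lambda\rho}\int_1^{1/(1-\rho)}\frac{(z-1)^m}z\,dz .
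\]
By the binomial theorem, the last integral is $(-1)^m$ times the square bracket in the statement. Since $(-1)^i(-1)^m=(-1)^k$, the formula follows.
\end{proof}

\end{document}
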